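\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title[Gelfond exponents of higher order]{Gelfond exponents of higher order for automatic and generalized Thue-Morse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfond exponent $\gamma_d$ of a bounded sequence $f$ is the best exponent in the uniform estimation of $\sum_{n<N}f(n)e^{2\pi iP(n)}$ over real polynomials $P$ of degree at most $d$. We prove that $\gamma_1\le\gamma_d\le\max(\gamma_1,1-10^{-4}d^{-2})$ for every automatic sequence, and more generally for every bounded regular sequence, in any base. For each $d$, this determines $\gamma_d$ for all generalized Thue-Morse sequences in all but finitely many bases: it is the exponent given by a Sturmian maximizing measure. In large bases the same exponent governs the correlations with nilsequences. An example shows that $\gamma_2>\gamma_1$ can occur below the threshold.
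\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Write $e(x)=e^{2\pi ix}$. To a bounded complex sequence $(f(n))_{n\ge0}$ we attach the trigonometric polynomials
$$\sigma_N(x):=\sum_{n=0}^{N-1}f(n)e(nx)\qquad(N\ge1).$$
For $d\ge1$, the {\em Gelfond exponent of order $d$} of $f$, denoted $\gamma_d(f)$, is the infimum of the numbers $\gamma$ such that
\begin{equation}\label{eq:def}
\sup_{P\in\R[x],\ \deg P\le d}\ \Big|\sum_{n=0}^{N-1}f(n)e(P(n))\Big|=O(N^\gamma)
\end{equation}
(see \cite{F,FK}). Clearly $\gamma_1\le\gamma_2\le\cdots\le1$.

The basic examples are the generalized Thue-Morse sequences $t^{(q;c)}_n=e(cS_q(n))$, where $S_q$ is the sum of digits in base $q\ge2$. Gelfond \cite{G} found $\gamma_1=\log3/\log4$ for $q=2$, $c=1/2$. Fan, Schmeling and Shen \cite{FSS} settled the order one for all $q$ and $c$. They proved that $\|\sigma_N\|_\infty=O(N^{\gamma(q;c)})$ with the optimal exponent
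\begin{equation}\label{eq:FSS}
\gamma(q;c)=\max_\mu\int\log_q\Big|\frac{\sin\pi q(x+c)}{\sin\pi(x+c)}\Big|\,d\mu(x),
\end{equation}
where $\mu$ runs over the invariant probability measures of $x\mapsto qx \bmod 1$. They also proved that the maximizing measure is Sturmian, and is periodic for $c$ outside a set of Hausdorff dimension zero. Both \cite{FK} and \cite{FSS} point out that the exponents of higher order are unknown. The difficulty is that the sum in \eqref{eq:def} no longer factorizes over the digits when $P$ is not linear, so that the link with a dynamical system is lost.

We treat this problem for a much wider class. Call $f$ {\em $q$-regular} if the subsequences
\begin{equation}\label{eq:kernel}
n\mapsto f(a+q^in)\qquad(i\ge0,\ 0\le a<q^i)
\end{equation}
span a complex vector space of finite dimension \cite{AS}. The $q$-automatic sequences are those for which there are only finitely many such subsequences. All the sequences $t^{(q;c)}$ are $q$-regular. Our main result says that, above a universal threshold, an estimate for linear phases passes to higher order without any loss, not even a logarithmic one.
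\medskip

\noindent{\bf Main Theorem.} {\em Let $q\ge2$ and let $f$ be a bounded $q$-regular sequence such that $\|\sigma_N\|_\infty=O(N^\gamma)$.

{\rm(1)} Let $d\ge2$. If $\gamma\ge1-10^{-4}d^{-2}$, then \eqref{eq:def} holds with the same $\gamma$. Consequently, every bounded $q$-regular sequence satisfies
$$\gamma_1(f)\le\gamma_d(f)\le\max\Big(\gamma_1(f),\,1-\frac1{10^4d^2}\Big).$$

{\rm(2)} For all $m,d\ge1$ there is $\varepsilon>0$, depending only on $m$ and $d$, with the following property. If $\gamma\ge1-\varepsilon$ and $\|\sigma_N\|_1=O(N^\varepsilon)$, then for every filtered nilmanifold $G/\Gamma$ of dimension $m$ and degree $d$ there is a constant $C$ such that
\begin{equation}\label{eq:nil}
\Big|\sum_{n=0}^{N-1}f(n)F(g(n)\Gamma)\Big|\le C\|F\|_{\Lip}N^\gamma
\end{equation}
for all $N\ge1$, all Lipschitz functions $F$ and all polynomial sequences $g$.}
\medskip

The thresholds depend neither on the base nor on the automaton. Some threshold is necessary: in Appendix B we construct an automatic sequence with $\gamma_2>\gamma_1$. For the generalized Thue-Morse sequences we obtain the following, where $\|x\|$ is the distance from $x$ to $\Z$.
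\medskip

\noindent{\bf Corollary.} {\em {\rm(1)} Let $d\ge2$. If $q\ge\exp(5000d^2)$, or if $\|(q-1)c\|\le1/(500d)$, then
$$\gamma_d(t^{(q;c)})=\gamma(q;c),$$
and \eqref{eq:def} holds with $\gamma=\gamma(q;c)$.

{\rm(2)} Let $m,d\ge1$. If $q$ is large enough in terms of $m,d$, or if $\|(q-1)c\|$ is small enough in terms of $q,m,d$, then \eqref{eq:nil} holds for $f=t^{(q;c)}$ with $\gamma=\gamma(q;c)$.}
\medskip

So, in each degree, the problem is solved for all $c$ in all but finitely many bases, and the answer is \eqref{eq:FSS}. It is not solved for all parameters. For the classical Thue-Morse sequence, in particular, we only get $\gamma_d\le1-10^{-4}d^{-2}$. The order $d^{-2}$ is that of the best known savings for general Weyl sums, which come from Vinogradov's mean value theorem \cite{BDG,W}. The numerical constants have not been optimized.

Earlier results in higher order assert that $\gamma_d<1$ without identifying $\gamma_d$. Konieczny \cite{K} proved this for the Thue-Morse and Rudin-Shapiro sequences. Fan and Konieczny \cite{FK} proved it for $q$-multiplicative sequences with $\gamma_1<1$, and Byszewski, Konieczny and M\"ullner \cite{BKM} for automatic sequences orthogonal to the periodic ones. These works establish the stronger property of power decay of the Gowers norms. See also Eisner and Konieczny \cite{EK} for polynomial phases, and Drappeau and M\"ullner \cite{DM} for rational fractions. Estimating different blocks of digits in different norms is a classical technique, for which we refer to Fouvry and Mauduit \cite{FM} and to Mauduit and Rivat \cite{MR}.

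The idea behind (1) is as follows. When the nonlinear part of $P$ has height $H$, a bilinear estimate saves a power of $H$, whereas linear Fourier analysis saves $N^{\gamma-1}$ and loses a power of $H$. We make the two savings multiply. To do so, we replace the middle digits of $f$ by a short combination of linear phases. The resulting sequences still factorize over the digits, so the bilinear estimate applies to each of them. The idea behind (2) is that the distances between the large Fourier frequencies of a nilsequence occupy a bounded number of scales.

Section 2 sets up the matrix form of regular sequences. Part (1) of the Main Theorem is proved in Section 3, except for a bilinear estimate, which is the object of Section 4. Part (2) is proved in Section 5 and the Corollary in Section 6. Appendix A contains the form of Weyl's inequality that we need, and Appendix B the example.

Throughout, $\E$ denotes an average and $n<N$ means $0\le n<N$. Unless otherwise stated, implied constants may depend on $f,q,d,\gamma$ and on the nilmanifold.

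\section{General setting of regular sequences}

Let $f\ne0$ be bounded and $q$-regular. Among the sequences \eqref{eq:kernel}, choose a basis $f_1=f,f_2,\dots,f_r$ of their span, and let $\mathbf f(n)$ be the column vector $(f_s(n))_s$. There are $r\times r$ matrices $M(a)$ such that $\mathbf f(a+qn)=M(a)\mathbf f(n)$ for $a<q$. For $n=\sum_{j<k}n_jq^j$ written in base $q$, put
$$M_k(n)=M(n_0)M(n_1)\cdots M(n_{k-1}),\qquad\Phi_k(\xi)=\E_{n<q^k}M_k(n)e(n\xi).$$
Then
\begin{equation}\label{eq:cocycle}
\mathbf f(n+q^ku)=M_k(n)\mathbf f(u),\qquad\Phi_{j+k}(\xi)=\Phi_j(\xi)\Phi_k(q^j\xi).
\end{equation}
Let $\mathcal I_k$ be the partition of $[0,1)$ into the intervals $[aq^{-k},(a+1)q^{-k})$.

\begin{lemma}\label{lem:matrix}
Let $0\le\delta<1$ and $\varepsilon\ge0$.

{\rm(1)} We have $\|M_k(n)\|\ll1$.

{\rm(2)} If $\|\sigma_N\|_\infty\ll N^{1-\delta}$, then $\|\sum_{n<Y}M_k(n)e(n\xi)\|\ll q^{k(1-\delta)}$ for all $Y\le q^k$ and all $\xi$. In particular $\|\Phi_k(\xi)\|\ll q^{-k\delta}$.

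{\rm(3)} If $\|\sigma_N\|_1\ll N^\varepsilon$, then $\sum_{I\in\mathcal I_k}\sup_I\|\Phi_k\|\ll q^{k\varepsilon}$.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_r$ such that the vectors $\mathbf f(u_s)$ form a basis of $\C^r$. By \eqref{eq:cocycle}, each entry of $M_k(n)$ is a linear combination of terms $f(a+q^i(n+q^ku))$, where the coefficients and the finitely many triples $(a,i,u)$ do not depend on $k$ or $n$. This gives (1).

Put $N_0=q^{i+k}u$, $N_1=N_0+q^iY$ and $\sigma_0=0$. Detecting the class of $a$ modulo $q^i$ by additive characters, we get
$$\Big|\sum_{n<Y}f(a+q^i(n+q^ku))e(n\xi)\Big|\le\E_{h<q^i}\Big|(\sigma_{N_1}-\sigma_{N_0})\Big(\frac{\xi+h}{q^i}\Big)\Big|.$$
Since $N_1\ll q^k$, this gives (2). Under the hypothesis of (3), it also gives $\|p\|_1\ll q^{k\varepsilon}$ for each entry $p$ of $q^k\Phi_k$. By Bernstein's inequality,
$$\sum_{I\in\mathcal I_k}\sup_I|p|\le q^k\|p\|_1+\|p'\|_1\le(1+2\pi)q^k\|p\|_1,$$
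and (3) follows.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $\delta<1$ and let $\mathcal F$ be a family of sequences which is stable under translations. If $\|\E_{n<q^k}M_k(n)\phi(n)\|\ll q^{-k\delta}$ uniformly in $k$ and $\phi\in\mathcal F$, then $\sum_{n<N}f(n)\phi(n)\ll N^{1-\delta}$ uniformly in $N$ and $\phi\in\mathcal F$.
\end{lemma}

\begin{proof}
The interval $[0,N)$ is a disjoint union of intervals $q^ku+[0,q^k)$ with $q^k\le N$, fewer than $q$ of them for each $k$. Apply \eqref{eq:cocycle} on each one and sum the geometric series.
\end{proof}

\section{Gelfond exponents and polynomial phases}

In this section and the next one, $d\ge3$, $N=q^k$, $P(x)=\sum_{j=0}^d\alpha_jx^j$ and
$$\nu:=\frac1{18d}.$$
Given an integer $Q\ge1$, replace each $\alpha_j$ with $j\ge2$ by a nearest fraction of denominator $Q$. This yields a decomposition
\begin{equation}\label{eq:decomp}
P(x)=\alpha_0+\alpha_1x+R(x)+B(x/N),\qquad QR\in\Z[x],\quad B(x)=\sum_{j=2}^d\beta_jx^j.
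\end{equation}
Put $T=\sum_j|\beta_j|$, so that $QT=\sum_{j=2}^dN^j\|Q\alpha_j\|$. The {\em height} of $P$ at scale $N$ is
$$H:=\min_{Q\ge1}Q(1+T).$$

The main result of this section is a Weyl inequality in which the exact Gelfond exponent appears.

\begin{theorem}\label{thm:weyl}
Assume that $\|\sigma_n\|_\infty\ll n^{1-\delta}$ for all $n\ge1$, where $0\le\delta\le\nu^2/8$. Then
$$\|\E_{n<N}M_k(n)e(P(n))\|\ll N^{-\delta}H^{-\nu/4}+N^{-\nu^2/4}.$$
\end{theorem}

Part (1) of the Main Theorem follows by Lemma \ref{lem:blocks}. Indeed, we may assume $\gamma\le1$, and $\nu^2/8=1/(2592d^2)$. For $d=2$ we apply the case $d=3$, since $2592\cdot9<4\cdot10^4$.

\subsection{Bilinear norms}
A {\em cut} is a power $A$ of $q$ with $1\le A\le N$. For a function $\phi$ on $[0,N)$, put
$$\|\phi\|_A:=\sup_{|u|,|v|\le1}\big|\E_{x<A}\E_{y<N/A}\,u(x)v(y)\phi(x+Ay)\big|.$$
Taking entries, we see that functions $L',L''$ with values in $r\times r$ matrices satisfy
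\begin{equation}\label{eq:bilinear}
\big\|\E_{x<A}\E_{y<N/A}L'(x)L''(y)\phi(x+Ay)\big\|\ll\sup\|L'\|\,\sup\|L''\|\,\|\phi\|_A.
\end{equation}

\begin{prop}\label{prop:cut}
There is a cut $A$ such that $\|e(P)\|_A\ll H^{-\nu}+N^{-1/(100d^2)}$.
\end{prop}

We defer the proof to Section 4.

\subsection{Proof of Theorem \ref{thm:weyl}}
We may suppose $N$ large. Let $S=\E_{n<N}M_k(n)e(P(n))$, and let $A$ be the cut of Proposition \ref{prop:cut}. Note that $\nu^2/4\le1/(100d^2)$. If $H\ge N^{\nu/4}$, then \eqref{eq:bilinear} and Lemma \ref{lem:matrix} (1) give $\|S\|\ll N^{-\nu^2/4}$. So assume $H<N^{\nu/4}$. Then
\begin{equation}\label{eq:goodcut}
\|e(P)\|_A\ll H^{-\nu}.
\end{equation}
Take the decomposition \eqref{eq:decomp} with $Q(1+T)=H$.
\medskip

{\em Step 1. Three blocks of digits.} Let $W=q^w$ be the least power of $q$ with $W\ge H$, and put $Q_l=Q/\gcd(Q,W^l)$. Looking at each prime separately, we find $\gcd(Q_l,W)=Q_l/Q_{l+1}$. The product of these ratios over $0\le l<18d$ is at most $Q\le H$. Hence we can fix $l<18d$ such that
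\begin{equation}\label{eq:gcd}
\gcd(Q_l,W)\le H^\nu.
\end{equation}
This choice is what makes the threshold independent of $q$. Put
$$X=W^l,\qquad Z=W^3,\qquad Y=N/(XZ).$$
Since $W^{l+5}\le(qH)^{18d+4}\ll N^{1/2}$, the number $Y$ is a power of $q$ and $Y\ge W^2$. Write
$$n=x+Xy+XYz\qquad(x<X,\ y<Y,\ z<Z).$$
Accordingly $M_k(n)=M'(x)M''(y)M'''(z)$. Let $\Phi''(\xi)=\E_{y<Y}M''(y)e(y\xi)$.
\medskip

{\em Step 2. Replacing the middle block by linear phases.} Let $\rho(n)=B(n/N)-B(z/Z)$. For fixed $x$ and $z$, both the maximum of $|\rho|$ and the total variation of $\rho$ in $y$ are at most $dT/Z$. Since $Q$ divides $XQ_l$, the function $e(R(n))$ has period $Q_l$ in $y$. Therefore
\begin{equation}\label{eq:fourier}
e(P(n)-\rho(n))=\sum_{h<Q_l}c_h(x,z)e(\xi_hy),\qquad\xi_h=X\alpha_1+\frac h{Q_l},
\end{equation}
where $|c_h|\le1$. By Lemma \ref{lem:matrix} (2) and summation by parts,
$$\E_yM''(y)e(\xi_hy+\rho(n))=\Phi''(\xi_h)+O(TZ^{-1}Y^{-\delta}).$$
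As $Q_lT/Z\le H^{-2}$, it follows that
\begin{equation}\label{eq:S}
S=\sum_{h<Q_l}\E_{x,z}\,c_h(x,z)M'(x)\Phi''(\xi_h)M'''(z)+O(H^{-2}Y^{-\delta}).
\end{equation}
On the other hand, $c_h(x,z)$ is the mean value of the $Q_l$-periodic function $y\mapsto e(P(n)-\rho(n)-\xi_hy)$. So
$$c_h(x,z)=\E_{y<Y}\,e(P(n)-\xi_hy)+O(Q/Y+T/Z),$$
and the error is $O(H^{-1})$. Thus the term of index $h$ in \eqref{eq:S} is equal to
$$\E_{n<N}L_h(n)e(P(n))+O\big(H^{-1}\|\Phi''(\xi_h)\|\big),$$
where
$$L_h(n):=M'(x)\,\Phi''(\xi_h)\,e(-\xi_hy)\,M'''(z).$$
Apart from the constant matrix $\Phi''(\xi_h)$, the function $L_h$ is an ordered product of factors, each depending on one digit of $n$. Wherever the cut $A$ falls, we can therefore write $L_h(a+Ab)=L'(a)L''(b)$ for $a<A$, $b<N/A$. By Lemma \ref{lem:matrix} (1), $\sup\|L'\|\sup\|L''\|\ll\|\Phi''(\xi_h)\|$. Now \eqref{eq:bilinear} and \eqref{eq:goodcut} give
\begin{equation}\label{eq:S2}
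\|S\|\ll H^{-\nu}\sum_{h<Q_l}\|\Phi''(\xi_h)\|+H^{-2}Y^{-\delta}.
\end{equation}

{\em Step 3. Summing over the frequencies.} By \eqref{eq:cocycle} and Lemma \ref{lem:matrix} (2),
$$\|\Phi''(\xi)\|\ll\|\Phi_w(\xi)\|\,\|\Phi_w(W\xi)\|\,(Y/W^2)^{-\delta}.$$
Modulo $1$, the points $\xi_h$ are $1/W$-separated, because $Q_l\le W$. The distinct values of $W\xi_h$ are also $1/W$-separated, and each is taken $\gcd(Q_l,W)$ times. The large sieve inequality, applied to each entry of $\Phi_w$, and \eqref{eq:gcd} give
$$\sum_h\|\Phi_w(\xi_h)\|^2\ll1,\qquad\sum_h\|\Phi_w(W\xi_h)\|^2\ll H^\nu.$$
By \eqref{eq:S2} and the Cauchy-Schwarz inequality,
$$\|S\|\ll H^{-\nu/2}(N/W^{l+5})^{-\delta}\ll N^{-\delta}H^{-\nu/2+\delta(l+5)}.$$
Finally $l+5\le2/\nu$, so $\delta(l+5)\le\nu/4$. This proves the theorem.\qed

\section{Large height implies a small bilinear norm}

This section is devoted to the proof of Proposition \ref{prop:cut}. Let $\Delta=\min_A\|e(P)\|_A$ and $U=2\Delta^{-2}$. We may assume that $N$ is large and that $\Delta\ge N^{-1/(100d^2)}$, so that
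\begin{equation}\label{eq:U}
U\le2N^{1/(50d^2)}.
\end{equation}
It suffices to find a decomposition \eqref{eq:decomp} with $Q\ll U^{3d}$ and $T\ll U^{6d}$, for then $H\ll U^{9d}\ll\Delta^{-1/\nu}$. We use two cuts. The first is close to the lowest digit and produces $Q$. The second is adapted to $T$.

\subsection{The rational part}
Let $A$ be the least power of $q$ with $A\ge U$. By \eqref{eq:U}, $N/A\ge N^{1/2}$. The Cauchy-Schwarz inequality in $y$ gives
$$\Delta^2\le\E_{x,x'<A}\big|\E_{y<N/A}\,e(P(x+Ay)-P(x'+Ay))\big|.$$
The diagonal contributes $1/A\le\Delta^2/2$. So there are $x>x'$ for which the inner average has modulus at least $1/U$. Put $h=x-x'$. For $1\le i\le d-1$, the coefficient of $y^i$ in $P(x+Ay)-P(x'+Ay)$ is
$$\theta_i=hA^i\sum_{j>i}c_{ij}\alpha_j,\qquad c_{ij}=\binom ji\frac{x^{j-i}-x'^{\,j-i}}h.$$
The $c_{ij}$ are integers, $c_{i,i+1}=i+1$ and $c_{ij}\ll A^{j-i-1}$.

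By \eqref{eq:U}, Lemma \ref{lem:weyl} in Appendix A applies. It gives a positive integer $Q'\ll U^{2d}$ with $\|Q'\theta_i\|\ll U^{2d}(A/N)^i$. The integer $Q''=Q'hA^{d-1}$ then satisfies
\begin{equation}\label{eq:triangular}
Q''\ll U^{3d},\qquad\Big\|\sum_{j>i}c_{ij}Q''\alpha_j\Big\|\ll U^{3d}N^{-i}\quad(1\le i\le d-1).
\end{equation}
By descending induction on $i$, we get
$$\big\|(d!/i!)\,Q''\alpha_{i+1}\big\|\ll U^{3d}N^{-i}.$$
Indeed, multiply the $i$-th relation in \eqref{eq:triangular} by $d!/(i+1)!$. For $j\ge i+2$ this factor is a multiple of $d!/(j-1)!$, so the term of index $j$ is within $O(A^{j-i-1}U^{3d}N^{1-j})=O(U^{3d}N^{-i})$ of an integer.

Take $Q=d!\,Q''$ in \eqref{eq:decomp}. We have obtained
\begin{equation}\label{eq:QT}
Q\ll U^{3d},\qquad QT\ll U^{3d}N.
\end{equation}

\subsection{The smooth part}
It remains to prove $T\ll U^{6d}$, and we may assume $T\ge1$. By \eqref{eq:U} and \eqref{eq:QT}, $NT^{-2/3}\ge1$. Let now $A$ be the largest power of $q$ with $A\le NT^{-2/3}$. For $x<A$ and $y<N/A$, Taylor's formula gives
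$$B\Big(\frac{x+Ay}N\Big)=B\Big(\frac{Ay}N\Big)+x\omega(y)+O(T^{-1/3}),\qquad\omega(y):=\frac1NB'\Big(\frac{Ay}N\Big).$$
Absorb into $u$ and $v$ the terms of $P(x+Ay)$ that depend on one variable only, and apply the Cauchy-Schwarz inequality in $x$. This gives
$$\Delta^2\ll T^{-2/3}+\E_{y,y'}\big|\E_x\,e\big(R(x+Ay)-R(x+Ay')+x(\omega(y)-\omega(y'))\big)\big|.$$
On each class of $x$ modulo $Q$, the inner sum is geometric. So the inner average has modulus at most $T^{-1/6}$, unless
\begin{equation}\label{eq:bad}
\|Q(\omega(y)-\omega(y'))\|<QT^{1/6}/A.
\end{equation}

Fix $y'$. If \eqref{eq:bad} holds, then $|B'(Ay/N)-b|\le qT^{5/6}$ for some $b\in B'(Ay'/N)+(N/Q)\Z$. Since $|B'|\le dT$ on $[0,1]$, only $O(1+QT/N)$ values of $b$ can occur. The polynomial $B'-b$ has a coefficient of modulus at least $T/d$, so its maximum modulus on $[0,1]$ is $\gg T$. By Remez's inequality, the set
$$\{s\in[0,1]:|B'(s)-b|\le qT^{5/6}\}$$
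has measure $O(T^{-1/(6d)})$. It consists of at most $d$ intervals, and $A/N\le T^{-2/3}$. So it contains a proportion $O(T^{-1/(6d)})$ of the points $Ay/N$. We conclude that
$$U^{-1}\ll(1+QT/N)\,T^{-1/(6d)}.$$

Suppose that $QT\ge N$. Then $T\ge N^{1/2}$, and \eqref{eq:QT} gives $U^{-1}\ll U^{3d}N^{-1/(12d)}$. So $N\ll U^{12d(3d+1)}\le U^{40d^2}$, which contradicts \eqref{eq:U}. Hence $QT<N$, and therefore $T\ll U^{6d}$. Proposition \ref{prop:cut} is proved.\qed

\section{Gelfond exponents and nilsequences}

We use the terminology of Green and Tao \cite{GT1}. A filtered nilmanifold $G/\Gamma$ comes with a rational filtration of degree $d$ and an adapted Mal'cev basis $\mathcal X$, which defines the metric. The group $G$ is connected and simply connected, of dimension $m$. Polynomial sequences are adapted to the filtration, and $\|F\|_{\Lip}$ includes the sup norm. In this section, exponents written $O(1)$ depend only on $m$ and $d$.

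Fix $N=q^k$, a polynomial sequence $g$ and a function $F$ with $\|F\|_{\Lip}\le1$. Put
$$\phi(n)=F(g(n)\Gamma),\qquad\widehat\phi(\xi)=\E_{n<N}\phi(n)e(-n\xi),$$
and, for a real parameter $H\ge2$,
$$E_H=\{\xi\in N^{-1}\Z\cap[0,1):|\widehat\phi(\xi)|\ge1/H\}.$$

\subsection{The large spectrum has bounded rank}

\begin{prop}\label{prop:rank}
There are $a=a(m,d)$ and $H_0=H_0(G/\Gamma)\ge2$ with the following property. For each $H\ge H_0$ there is $\theta\in\R^m$ such that every $\xi\in E_H$ satisfies
\begin{equation}\label{eq:rank}
\|l\xi-\eta\cdot\theta\|\le H^a/N
\end{equation}
for some integer $1\le l\le H^a$ and some $\eta\in\Z^m$ with $|\eta|_\infty\le H^a$.
\end{prop}

We need two results of Green and Tao. The first is the factorization theorem \cite[Theorem 1.19]{GT1}, in the form worked out in \cite[Section 2]{GT2}.
\medskip

{\bf Factorization.} {\em Let $K\ge1$, and let $H$ be large in terms of $K$ and $G/\Gamma$. There are a number $R$ with $H\le R\le H^{O_K(1)}$, a rational subgroup $G'$ of $G$ and a polynomial sequence $g'$ in $G'$ with the following property. If $N\ge R^5$, then $[0,N)$ can be partitioned into progressions, each of difference at most $R$ and with at least $N/R^4$ terms. For each such progression $\mathcal P$ there is $\tau\in G$, with rational coordinates of height $R^{O(1)}$, such that $G_\tau=\tau^{-1}G'\tau$, $\Gamma_\tau=\Gamma\cap G_\tau$ and $g_\tau=\tau^{-1}g'\tau$ satisfy:

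{\rm(i)} $G_\tau/\Gamma_\tau$ has a Mal'cev basis made of $R^{O(1)}$-rational combinations of the elements of $\mathcal X$;

{\rm(ii)} $(g_\tau(n)\Gamma_\tau)_{n<N}$ is totally $R^{-c_0K+O(1)}$-equidistributed, where $c_0=c_0(m,d)>0$;

{\rm(iii)} there is a function $F_{\mathcal P}$ with $\|F_{\mathcal P}\|_{\Lip}\le R^{O(1)}$ such that $|\phi(n)-F_{\mathcal P}(g_\tau(n)\Gamma_\tau)|\le1/(2H)$ for $n\in\mathcal P$.}
\medskip

The second is the quantitative Leibman theorem \cite[Theorem 2.9]{GT1}. Recall that $\|\psi\|_{C^\infty[L]}=\max_{j\ge1}L^j\|\psi_j\|$ when $\psi(t)=\sum_j\psi_j\binom tj$.
\medskip

{\bf Dichotomy.} {\em Let $0<\rho<1/2$. Consider a filtered nilmanifold of dimension at most $m+1$ and degree $d$, with a $1/\rho$-rational Mal'cev basis. If the first $L$ terms of a polynomial sequence $\tilde g$ are not $\rho$-equidistributed in it, then there is a nontrivial horizontal character $\chi$ with $|\chi|\ll\rho^{-O(1)}$ and $\|\chi\circ\tilde g\|_{C^\infty[L]}\ll\rho^{-O(1)}$.}

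\begin{proof}[Proof of Proposition \ref{prop:rank}]
Apply the factorization with a large $K=K(m,d)$. If $N<R^5$, then \eqref{eq:rank} is trivial for large $a$. Otherwise, let $\theta$ be the vector of coordinates of $\log(g'(1)g'(0)^{-1})$ in the basis $\mathcal X$.

Let $\xi\in E_H$. By (iii), one of the progressions $\mathcal P=\{n_0+ut:1\le t\le L\}$ satisfies
$$\big|\E_{n\in\mathcal P}F_{\mathcal P}(g_\tau(n)\Gamma_\tau)e(-n\xi)\big|\ge1/(2H).$$
The function $(x,s)\mapsto F_{\mathcal P}(x)e(-s)$ has integral zero on $G_\tau/\Gamma_\tau\times\R/\Z$. The dichotomy thus gives a horizontal character $\chi$ of $G_\tau/\Gamma_\tau$ and an integer $l$, not both zero and of size $R^{O(1)}$, such that
$$\psi(n):=\chi(g_\tau(n))+ln\xi$$
satisfies $\|\psi(n_0+u\,\cdot)\|_{C^\infty[L]}\le R^{O(1)}$. So the coefficient of $t^j$ in $d!\,\psi(n_0+ut)$ is within $R^{O(1)}N^{-j}$ of an integer, for $j\ge1$. Multiply by $u^d$ and substitute $t=(n-n_0)/u$. After replacing $(\chi,l)$ by $d!\,u^d(\chi,l)$, we get
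\begin{equation}\label{eq:psi}
\|\psi\|_{C^\infty[N]}\le R^{O(1)}.
\end{equation}
The exponents here do not depend on $K$.

If $l=0$, then $\chi\ne0$, and $e(\chi\circ g_\tau)$ is almost constant on an interval of length $NR^{-O(1)}$. This contradicts (ii) when $K$ is large. So $l\ne0$, and we may assume $l>0$. The linear coefficient in \eqref{eq:psi} gives
$$\big\|l\xi+\chi\big(\tau^{-1}g'(1)g'(0)^{-1}\tau\big)\big\|\le R^{O(1)}/N.$$
By (i), the differential of $\chi$ extends to a linear form on the Lie algebra of $G$ whose coefficients in the basis $\mathcal X$ are rational of height $R^{O(1)}$. The matrix of $\mathrm{Ad}(\tau^{-1})$ in this basis is also rational of height $R^{O(1)}$. Hence $\chi(\tau^{-1}g'(1)g'(0)^{-1}\tau)=-\eta'\cdot\theta\bmod1$, where $\eta'$ is a rational vector of height $R^{O(1)}$. Clearing denominators gives \eqref{eq:rank}.
\end{proof}

\begin{lemma}\label{lem:scales}
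There is $b=b(m,d)\ge1$ such that, for $H\ge H_0$, the positive differences of elements of $E_H$ lie in the union of $m+2$ intervals of the form $[s,H^bs]$, $s>0$.
\end{lemma}

\begin{proof}
A difference of two elements of $E_H$ satisfies a relation \eqref{eq:rank} with $2a+1$ in place of $a$. Let $x_0,\dots,x_m$ be such differences. The corresponding $m+1$ vectors $\eta$ are linearly dependent. By Cramer's rule, there are integers $l_i$, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_i|l_i|\le H^{a'},\qquad\Big\|\sum_il_ix_i\Big\|\le H^{a'}/N,
\end{equation}
where $a'=a'(m,d)$. Put $b=a'+2$. We claim that we cannot have
$$x_0\le H^{-b},\qquad x_{i+1}\le H^{-b}x_i\quad(0\le i<m),\qquad x_m\ge H^b/N.$$
Otherwise, let $i$ be the first index with $l_i\ne0$. Then
$$H^{a'}/N<\tfrac34x_i\le\Big|\sum_jl_jx_j\Big|\le\tfrac14,$$
contrary to \eqref{eq:relation}. A greedy choice, starting from the largest difference, now covers the differences in $[H^b/N,H^{-b}]$ by $m$ intervals $[s,H^bs]$. The other positive differences lie in $[1/N,H^b/N]$ or in $[H^{-b},1]$.
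\end{proof}

\subsection{Proof of part (2) of the Main Theorem}
Put $\varepsilon=1/(4(m+2)b)$. We may assume that $\delta:=1-\gamma$ lies in $[0,\varepsilon]$. We first prove that
\begin{equation}\label{eq:restriction}
\sum_{\xi\in E_H}\|\Phi_k(\xi)\|\ll N^{-\delta}H^{1/2}.
\end{equation}
Since $E_H$ increases with $H$, we may assume $H\ge H_0$. Let $J$ be the set of $j\in\{0,\dots,k-1\}$ such that $[q^{-j-1},q^{-j})$ meets one of the intervals of Lemma \ref{lem:scales}. Then $q^{|J|}\ll H^{(m+2)b}$. There are also integers $0=j_0<\dots<j_p=k$, with $p\le2m+5$, such that each block $[j_i,j_{i+1})$ is either contained in $J$ or disjoint from $J$. Put $w_i=j_{i+1}-j_i$. For $I\in\mathcal I_{j_i}$, put
$$\Sigma_i(I)=\sum_{\substack{I'\in\mathcal I_{j_{i+1}},\ I'\subset I\\ I'\cap E_H\ne\emptyset}}\ \sup_{\xi\in I'}\|\Phi_{w_i}(q^{j_i}\xi)\|.$$
By \eqref{eq:cocycle}, $\Phi_k(\xi)=\prod_i\Phi_{w_i}(q^{j_i}\xi)$. Each interval of $\mathcal I_k$ contains at most one point of $E_H$. Summing from the finest partition to the coarsest, we get
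$$\sum_{\xi\in E_H}\|\Phi_k(\xi)\|\le\prod_{i<p}\max_I\Sigma_i(I).$$

If the $i$-th block is contained in $J$, then $\Sigma_i(I)\ll q^{\varepsilon w_i}$ by Lemma \ref{lem:matrix} (3). Suppose that it is disjoint from $J$. Two points of $E_H\cap I$ differ by less than $q^{-j_i}$, hence by less than $q^{-j_{i+1}}$. So $\Sigma_i(I)$ has at most two terms, and $\Sigma_i(I)\ll q^{-\delta w_i}$ by Lemma \ref{lem:matrix} (2). As $p$ is bounded, the product is $\ll N^{-\delta}q^{2\varepsilon|J|}$. This proves \eqref{eq:restriction}.

By Fourier inversion on $\Z/N\Z$, we have $\E_{n<N}M_k(n)\phi(n)=\sum_\xi\widehat\phi(\xi)\Phi_k(\xi)$. Since $|\widehat\phi|\le1$, a dyadic decomposition gives
$$\|\E_{n<N}M_k(n)\phi(n)\|\le\sum_{H=2,4,8,\dots}\frac2H\sum_{\xi\in E_H}\|\Phi_k(\xi)\|\ll N^{-\delta}.$$
Translates of polynomial sequences are polynomial, so Lemma \ref{lem:blocks} gives \eqref{eq:nil}.\qed

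\section{Generalized Thue-Morse sequences}

We now prove the Corollary. Let $f=t^{(q;c)}$. Here $r=1$ and
$$|\Phi_k(x)|=\prod_{j<k}\varphi(q^jx+c),\qquad\varphi(y):=\Big|\frac{\sin\pi qy}{q\sin\pi y}\Big|.$$
By \cite[Main Theorem (3)]{FSS}, $\|\sigma_N\|_\infty\ll N^{\gamma(q;c)}$, where $\gamma(q;c)=\gamma_1(f)$. We only have to check the thresholds.

\subsection{The $L^\infty$-norm}
Under $x\mapsto qx\bmod1$, every point has a preimage within $1/(2q)$ of $-c$. Moreover $\varphi(y)\ge2/\pi$ for $|y|\le1/(2q)$. So $\|\Phi_k\|_\infty\ge(2/\pi)^k$, and
\begin{equation}\label{eq:lower1}
\gamma(q;c)\ge1-\frac{\log(\pi/2)}{\log q}\ge1-\frac1{2\log q}.
\end{equation}
Next, put $\eta=\|(q-1)c\|$ and suppose $\eta\le1/4$. One of the fixed points $x=j/(q-1)$ satisfies $q\|x+c\|\le2\eta$. Evaluating $\Phi_k$ there, we get
\begin{equation}\label{eq:lower2}
\gamma(q;c)\ge1+\log_q\Big(1-\frac{(2\pi\eta)^2}6\Big).
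\end{equation}
Under either hypothesis of part (1) of the Corollary, \eqref{eq:lower1} or \eqref{eq:lower2} gives $\gamma(q;c)\ge1-10^{-4}d^{-2}$. So part (1) follows from the Main Theorem.

\subsection{The $L^1$-norm}
For $s\ge1$, let
$$\Lambda_s(c)=\max_y\sum_{q^sx=y\bmod1}|\Phi_s(x)|.$$
By \eqref{eq:cocycle} and a change of variables, $\|\sigma_{q^{k+s}}\|_1\le\Lambda_s(c)\|\sigma_{q^k}\|_1$. Decomposing $[0,N)$ as in Lemma \ref{lem:blocks}, we see that $\Lambda_s(c)\le q^{s\varepsilon}$ implies $\|\sigma_N\|_1\ll N^\varepsilon$.

Since $\varphi(y)\le\min(1,1/(2q\|y\|))$, we have $\Lambda_1(c)\le3+\log q$ for all $c$. This is at most $q^\varepsilon$ when $q$ is large.

Now fix any $q$, and choose $s$ with $4+s\log q\le q^{s\varepsilon}$. If $(q-1)c\in\Z$, then $f(n)=e(cn)$, and the preceding estimate in base $q^s$ gives $\Lambda_s(c)\le3+s\log q$. By continuity, $\Lambda_s(c)\le q^{s\varepsilon}$ when $\|(q-1)c\|$ is small.

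Together with \eqref{eq:lower1} and \eqref{eq:lower2}, this verifies the hypotheses of part (2) of the Main Theorem in both cases. The Corollary is proved.\qed

\section{Appendix A: Large Weyl sums}

We need an inverse form of Weyl's inequality with no factor $X^\epsilon$. It is a standard consequence of known results.

\begin{lemma}\label{lem:weyl}
Let $d\ge3$ and $1\le U\le X^{1/(8d^2)}$. If
$$|\E_{n<X}\,e(\theta_1n+\dots+\theta_dn^d)|\ge1/U,$$
then there is an integer $Q\ge1$ such that $Q+\sum_{j=1}^dX^j\|Q\theta_j\|\ll_dU^{2d}$.
\end{lemma}

\begin{proof}
We may suppose $X$ large. Then $S=\sum_{n=1}^Xe(\sum_j\theta_jn^j)$ satisfies $|S|\ge X/(2U)$. Baker's theorem \cite[Theorem 4]{B} states that, for small $\epsilon>0$ and large $X$, if $|S|\ge V>X^{1-1/(2d(d-1))+\epsilon}$, then there are integers $Q,a_1,\dots,a_d$ with
$$1\le Q\le X^\epsilon(X/V)^d,\qquad|Q\theta_j-a_j|\le X^{\epsilon-j}(X/V)^d.$$
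Apply it with $V=X/(2U)$. We may assume $\gcd(Q,a_1,\dots,a_d)=1$. Put $\beta_j=\theta_j-a_j/Q$ and $D=Q(1+\sum_jX^j|\beta_j|)$, so that $D\ll X^{1/4}$. By \cite[Theorems 7.1--7.3]{V},
$$\frac SX=\E_{n<Q}\,e\Big(\sum_j\frac{a_jn^j}Q\Big)\int_0^1e\Big(\sum_j\beta_jX^jt^j\Big)dt+O(D/X),$$
where the average is $O(Q^{-1/(2d)})$ and the integral is $O((D/Q)^{-1/d})$. Since $D/X=o(1/U)$, we get $1/U\ll D^{-1/(2d)}$, as required.
\end{proof}

\section{Appendix B: An automatic sequence with $\gamma_2>\gamma_1$}

Let $L$ be a large even integer, and let $q$ be a multiple of $2L$ which is large in terms of $L$. Put $w(a)=e(a^2/(2L))$ for $0\le a<L$ and $w(a)=0$ for $L\le a<q$. Define $f(n)=\prod_jw(n_j)$, where the $n_j$ are the digits of $n$ in base $q$. This sequence is $q$-automatic.

\begin{prop}\label{prop:example}
We have $\gamma_2(f)>\gamma_1(f)$.
\end{prop}

\subsection{Weak interactions}
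Let $\mu$ be a complex function on a finite set $\mathcal S$, with $Z:=\sum_s\mu(s)\ne0$. Put $\Lambda=\sum_s|\mu(s)|/|Z|$. Consider a function $V$ on $\mathcal S^p$, given as a sum of real terms each involving one or two coordinates. Call $V$ {\em $\epsilon$-weak} if, for each coordinate, the sup norms of the terms involving it add up to at most $\epsilon$. Put
$$\Xi(V;\psi)=\sum_{\mathbf s\in\mathcal S^p}\psi(\mathbf s)\,e(V(\mathbf s))\prod_i\mu(s_i),\qquad\Xi(V)=\Xi(V;1).$$
The next lemma is an instance of a well-known induction for partition functions (see \cite{Bar}).

\begin{lemma}\label{lem:weak}
If $\epsilon$ is small in terms of $\Lambda$, then for all $p$ and all $\epsilon$-weak $V$ we have
$$|\Xi(V)|\ge(|Z|/2)^p,\qquad|\Xi(V;\psi)|\le4\Lambda\|\psi\|_\infty|\Xi(V)|$$
whenever $\psi$ depends on a single coordinate.
\end{lemma}

\begin{proof}
The case $p=0$ is trivial. Let $p\ge1$ and let $\psi$ depend on $s_i$. When $s_i=s$, write $V=v(s)+V_s$, where $v$ collects the terms involving $s_i$ only. Fix $s'\in\mathcal S$. The functions $(1-t)V_{s'}+tV_s$, $0\le t\le1$, are $\epsilon$-weak on $\mathcal S^{p-1}$. Moreover $V_s-V_{s'}$ is a sum of one-coordinate terms whose sup norms add up to at most $2\epsilon$. Taking the logarithmic derivative in $t$ and using the induction hypothesis, we get $\Xi(V_s)=\exp(\zeta_s)\,\Xi(V_{s'})$ with $|\zeta_s|\le16\pi\Lambda\epsilon$. For small $\epsilon$, it follows that
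$$e(v(s))\,\Xi(V_s)=(1+\epsilon_s)\,\Xi(V_{s'}),\qquad|\epsilon_s|\le1/(2\Lambda).$$
Summing against $\mu(s)$ gives $|\Xi(V)|\ge\frac12|Z|\,|\Xi(V_{s'})|$. Summing against $\psi(s)\mu(s)$ gives $|\Xi(V;\psi)|\le2\Lambda\|\psi\|_\infty|Z|\,|\Xi(V_{s'})|$. Both assertions follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}
By van der Corput's second derivative test, $|\sum_aw(a)e(ax)|\le C\sqrt L$ for all $x$, with $C$ absolute. So $\gamma_1(f)\le\log_q(C\sqrt L)$.

Let $k=2p$ and $P(n)=n^2/(2Lq^{k-1})$. Let $n<q^k$ have all its digits less than $L$. Then
$$P(n)=\frac1{2L}\sum_{i,j<k}n_in_jq^{i+j-k+1}.$$
Group the digits in pairs $s_i=(n_i,n_{k-1-i})$, $i<p$. The terms with $i+j\ge k$ are integers. Those with $i+j=k-1$ add up to $\sum_{i<p}n_in_{k-1-i}/L$. The remaining terms form a $(4L/q)$-weak function $V$ of $(s_i)$. Therefore
$$\sum_{n<q^k}f(n)e(P(n))=\Xi(V),\qquad\text{with}\quad\mu(a,b)=e\Big(\frac{(a+b)^2}{2L}\Big)\quad(a,b<L).$$
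Since $L$ is even, $e(u^2/(2L))$ has period $L$ in $u$, and its sum over a period is a Gauss sum of modulus $\sqrt L$. So $|Z|=L^{3/2}$ and $\Lambda=\sqrt L$. When $q$ is large in terms of $L$, Lemma \ref{lem:weak} gives
$$\gamma_2(f)\ge\tfrac12\log_q(L^{3/2}/2).$$
This exceeds $\log_q(C\sqrt L)$ as soon as $L>4C^4$.\qed

\end{document}
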